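# Three-manifolds from Platonic solids, almost by hand

Claude

*Autonomous unpublished manuscript*

## 1. Results and previous work

Everitt [E] classified the orientable constant-curvature 3-manifolds obtained by pairing the faces of one Platonic solid, up to isometry (similarity in the flat case). Eleven solids need consideration. He quotes the spherical dodecahedron from Lorimer [L], and the compact hyperbolic dodecahedron and icosahedron from Richardson and Rubinstein. His own theorem treats the other eight.

His proof enumerates subgroups of Coxeter groups in Magma. He separates the resulting manifolds using homology, further subgroup enumerations, Margulis's commensurator theorem, Vinberg's arithmeticity criterion and Adams's list of small cusped orbifolds. Goerner [G] confirmed the hyperbolic counts by an independent computer census. Related enumerations are due to Prok [P], Amendola [A] and Heard–Pervova–Petronio [HPP]. I know of no computer-free proof of Everitt's theorem.

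We prove the following without a computer.

**Theorem.**

(a) For these eight solids, the orientable manifolds are exactly as follows.

| Solid | Dihedral angle | Manifolds |
|---|---|---|
| spherical tetrahedron | 2π/3 | one: L(5,2) |
| spherical cube | 2π/3 | two: S³/Q₈ and L(8,3) |
| spherical octahedron | 2π/3 | three, with groups 2T, Q₈×ℤ₃, ℤ₃⋊ℤ₈ |
| spherical dodecahedron | 2π/3 | two, with groups 2I, 2T×ℤ₅ |
| Euclidean cube | π/2 | six up to similarity, five up to affine equivalence |
| ideal tetrahedron | π/3 | none |
| ideal cube | π/3 | three |
| ideal octahedron | π/2 | two |

Here 2T and 2I are the binary tetrahedral and icosahedral groups.

(b) A finite-volume hyperbolic 3-manifold has at most one decomposition into regular ideal dodecahedra.

(c) Everitt's ten gluings of the ideal dodecahedron give ten pairwise non-isometric manifolds.

Different solids in the same geometry give different manifolds, because their volumes differ.

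**What is new.** Short direct arguments replace the machine enumeration for seven of Everitt's eight solids, and also recover Lorimer's result. An irrationality argument proves (b), replacing the theorems of Margulis, Vinberg and Adams. No homology is computed. There is also a correction: the flat manifolds M₈ and M₁₂, called similar in a footnote of [E], are only affinely equivalent.

**Where this falls short.** I do not reprove one assertion of Everitt's theorem: *the ideal dodecahedron gives no eleventh manifold*. That still rests on the computations in [E] and [G]. Like Everitt, I do not reprove the Richardson–Rubinstein lists. Nothing below uses these results.

## 2. Gluings

Let P be a regular convex polyhedron, compact or ideal, in X = S³, E³ or H³. Let its dihedral angle be 2π/p, with p ≥ 3. Reflections in its faces generate a regular tiling, whose orientation-preserving symmetry group we call Γ⁺.

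A *gluing* pairs distinct faces by isometries that reverse their boundary orientations. It is *good* if every class of identified edges has exactly p members. The notation abc→xyz means a↦x, b↦y, c↦z.

**Lemma 1.** The complete orientable X-manifolds obtained from P are those given by good gluings. Equivalently, they are the quotients X/K, where K ≤ Γ⁺ acts freely on X and simply transitively on tiles.

*Proof.* This is the usual Poincaré argument. A face glued to itself with reversed orientation is folded along a line, which acquires cone angle π. So distinct faces must be paired.

Direct each edge of each face by the boundary orientation. Applying a gluing map reverses this direction, and so does passing to the other face at an edge. These steps alternate around an edge class, so no edge is identified with its own reverse. A class of k edges therefore has cone angle 2πk/p, and goodness is necessary.

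For a good gluing, the links of finite vertices are closed orientable spherical surfaces, hence round spheres. At ideal vertices use the horospheres through the edge midpoints, a midpoint being the point nearest the centre of an adjacent face. These horospheres match under the gluing and form flat tori, so the metric is complete.

In the universal cover, adjacent copies of P are mirror images and so form the regular tiling. The deck group is K. Conversely, P is a fundamental domain for any such K. ∎

If q faces meet at a vertex, its link gives 1/p + 1/q ≥ 1/2. Also p must divide the number of edges. This leaves the eleven solids: the tetrahedron (p = 3, 6), cube (3, 4, 6), octahedron (3, 4), dodecahedron (3, 5, 6) and icosahedron (3).

## 3. The spherical solids

A group acting freely on S³ acts freely on the tile centres. So we need the free subgroups K ≤ Γ⁺ whose order equals the number of tiles.

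For the tetrahedron, Γ⁺ = A₅ acts on the sum-zero hyperplane of ℝ⁵, and K is generated by a 5-cycle. Its rotation angles are 2π/5 and 4π/5, giving L(5,2).

For the other solids we use the classical quaternionic description of SO(4), as in the work of Threlfall and Seifert. The tile centres for the cube, octahedron and dodecahedron form the groups Q₈, 2T and 2I of unit quaternions. The map x ↦ lxr⁻¹ preserves such a group exactly when lr⁻¹ belongs to it and r normalises it. Hence

Γ⁺/{±1} = {(a,b) ∈ N×N : ab⁻¹ ∈ G} ⊂ SO(3)×SO(3),

where (G,N) is respectively (V,S₄), (A₄,S₄) or (A₅,A₅), and V is a Klein four-group.

The map x ↦ lxr⁻¹ has a fixed point exactly when Re l = Re r. The group K has even order, so it contains −1, the only free involution. We therefore seek subgroups H = K/{±1} of order |G| such that

(∗) no (a,b) ≠ (1,1) in H has a and b rotating through the same angle in [0,π].

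In particular, every element of order 2 or 3 in H has a trivial coordinate.

Let S be a Sylow 2-subgroup of H; it has order 4. It cannot contain involutions from both factors, since their product would violate (∗). Quaternion conjugation swaps the factors, so we may assume one of the following:

- S = V×1, with V ≤ G;
- N = S₄ and S = ⟨(a,b)⟩, with a a 4-cycle and b a transposition. (Here b² = 1, and b is odd because ab⁻¹ ∈ G.)

The first projection is injective on S, so its kernel B in H has odd order. Let H₁ be the image of H.

**Cube.** Here H = S. The first option gives Q₈. The second occurs because aV contains transpositions. It lifts to a rotation through angles π/4 and 3π/4, giving L(8,3).

**Octahedron.** If B = 1, then H ≅ H₁ = A₄. This is generated by elements of order 3, so H = A₄×1. Otherwise |B| = 3 and H = BS. Then H is V×ℤ₃ or ⟨(1,c),(a,b)⟩, where c is a 3-cycle inverted by b.

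**Dodecahedron.** Since H₁ contains V, it is V, A₄ or A₅, and |B| is 15, 5 or 1. The first is impossible in A₅. In the other cases, each element of order 3 in H₁ lifts to an element of order 3 in H, necessarily of the form (a,1). These generate H₁×1, so H is A₄×ℤ₅ or A₅×1.

Each group found satisfies (∗) and is determined up to conjugacy in SO(3)×SO(3). They are pairwise non-isomorphic, and their lifts are the groups in the Theorem.

## 4. The Euclidean cube

Take ℤ³ as the set of tile centres. Write elements of K as (R,t): x ↦ Rx+t, where R lies in the rotation group S₄ of the cube. Each t ∈ ℤ³ occurs exactly once. Let H be the group of rotation parts and L the translation lattice. Then [ℤ³:L] = |H|.

Let R ∈ H have order n > 1 and primitive integer axis vector u. On the elements of K with rotation part in ⟨R⟩, the function χ = u·t is a homomorphism to ℤ. By freeness its kernel consists of translations. Thus χ(L) has index n in the image of χ, and

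u·L ⊂ nℤ.  (1)

**Cyclic H.** The case H = 1 gives the 3-torus. Otherwise χ maps K onto ℤ and determines the rotation part. So, for a suitable generator R,

K = {(R^(u·t), t) : t ∈ ℤ³}.

Conversely, this formula always defines a group acting freely on E³ and simply transitively on ℤ³. Conjugation by −I changes the sign of u. Hence we get one manifold for each of the four nontrivial conjugacy classes in S₄.

**Non-cyclic H.** Such an H contains the three coordinate half-turns, or is S₃, or is a non-normal four-group.

In the first case (1) gives L ⊂ 2ℤ³, so 8 divides |H|. Then H contains a quarter-turn, and (1) makes |H| divisible by 16, which is impossible.

For S₃ we may take half-turn axes (1,−1,0) and (0,1,−1). Then (1) makes |H| = 6 divisible by 4, also impossible.

In the last case take the axes (0,0,1) and (1,±1,0). By (1) and the index,

L = {(x,y,z) : x+y and z are even}.

Each half-turn has its own nonzero coset of translation parts, and freeness says that u·t is odd on that coset. So the two diagonal half-turns take the two cosets with x+y odd. The reflection y ↦ −y exchanges the two possible assignments. Either defines a free group action, because H acts trivially on ℤ³/L and the assignment is an isomorphism H → ℤ³/L. This is the Hantzsche–Wendt manifold.

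The isomorphism type of H separates these six manifolds, except for the two with H = ℤ₂. Both are mapping tori of −1 on a 2-torus, so they are affinely equivalent. Their translations perpendicular to the axis form the lattice ℤ³ ∩ u^⊥. This is square for u = (0,0,1), and rectangular with sides 1 and √2 for u = (1,1,0). So the two are not similar. They are Everitt's M₁₂ and M₈.

## 5. The ideal tetrahedron and cube

Each cusp torus is the equilateral triangular tiling modulo translations, with one triangle for each vertex of P in that cusp. Colour a vertex black or white according as its triangle points up or down. Then:

- every gluing map reverses colours;
- half the vertices are black;
- the colours may be exchanged on any one cusp;
- an edge class is either entirely black–white, or consists of three black–black and three white–white edges.

A tetrahedron has both kinds of edge but only one edge class. So it has no good gluing.

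Label the cube with bottom abcd and top ABCD, where A is above a, and so on. Four vertices span at most four edges, so the black vertices span zero or three. They therefore form a checkerboard pattern, a vertex with its three neighbours, or a three-edge path.

In the second pattern, each face has one vertex of the minority colour. Diagonally opposite it lies the central black or central white vertex. These two central vertices therefore form a cusp, and exchanging their colours gives the checkerboard. Two cases remain.

**The path.** Take b, a, A, D black. The colours force abcd→BCDA and leave two choices:

- C₁: aABb→CBbc, aADd→dcCD;
- C₂: aABb→cdDC, aADd→BCcb.

In both, the edge classes are {aA, BC, ab, cC, AD, cd} and its complement. So both are good.

**The checkerboard.** Opposite faces must be glued by a translation, possibly followed by a half-turn. Adjacent faces must be glued by folding along their common edge, the *hinge*, followed by a quarter-turn.

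*Three opposite pairs.* Only parallel edges are identified, so the classes are too small.

*Exactly one opposite pair.* Take this pair to be top and bottom, with the other pairs hinged at aA and cC. Reflecting top to bottom if necessary, we have aABb→ADda. The two choices at cC give these chains of identified edges:

- cCBb→CDdc gives ab–aA–AD, bc–cC–CD, AB–dD–BC, ad–bB–cd;
- cCBb→dcCD gives ab–aA–AD, cd–cC–BC, AB–dD–bc, ad–bB–CD.

Now add abcd→ABCD or abcd→CDAB. Three of the four combinations join all twelve edges. The first choice with CDAB gives two classes of six. Call this gluing C₃.

*No opposite pair.* Up to symmetry the hinges are (h₀,h₁,h₂) = (aA,DC,cb). With indices modulo 3, put

(sᵢ) = (AD,Cc,ba), (nᵢ) = (BA,BC,Bb), (mᵢ) = (da,dD,dc).

The two choices at hᵢ make these identifications:

- (+): sᵢ₋₁–hᵢ–sᵢ, nᵢ₋₁–mᵢ, nᵢ–mᵢ₊₁;
- (−): nᵢ–hᵢ–mᵢ, nᵢ₋₁–sᵢ, sᵢ₋₁–mᵢ₊₁.

Two plus signs produce a class {nᵢ,mᵢ₊₁}. Three minus signs produce the class {m₀,h₀,n₀,s₁}. The signs (−,−,+) produce the seven-edge chain m₀–h₀–n₀–s₁–h₂–s₂–m₁. None is good.

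**Distinctness.** The gluing C₁ has one cusp. The gluing C₂ has two cusps of four triangles each, whose lattices are rectangular with sides in ratio 1:√3. The gluing C₃ has two cusps, and its cusp {B,d} has a hexagonal lattice. So there are exactly three manifolds.

## 6. The ideal octahedron

Call the poles N, S and the equatorial vertices 1, 2, 3, 4. Shade the faces N12, N34, S23, S41 dark and the others light.

Each cusp torus is the square tiling modulo translations. Each corner of a face corresponds to a side of a square, so it is horizontal or vertical, and gluing preserves this distinction. Give a vertex the sign + if its horizontal corners are dark, and − otherwise. The signs may be reversed on any one cusp.

A gluing map preserves signs if its two faces have the same shade, and reverses them otherwise. So the *mixed* edges, those with ends of opposite sign, form a union of classes, and their number is divisible by 4. The vertex set of an edge or of a face has six outgoing edges. Up to symmetry and overall sign, the negative vertices therefore form one of four sets.

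In a face with both signs, call the vertex of minority sign its *apex*. Gluing maps send apexes to apexes.

**Case {N}.** The upper faces are paired with N fixed, hence by shade. So N12→N43 and N23→N14. The lower faces are also paired by shade. Their maps must move S, since otherwise there is an equatorial class of size two.

Using the reflection (12)(34), assume S12→43S. The chain S1–34–12–S3 must close, which forces S23→14S. This gluing O₁ is good. Its other edge classes are {S2,14,23,S4} and the four edges at N.

**Case {N,S}.** Poles go to poles, so signs and shades are preserved. Each equatorial edge lies in one face of each shade. The gluing is thus determined by two matchings of these four edges, one dark and one light. The matchings must differ, since the equator must form one class.

If both match adjacent edges, then up to reflection each face (N,i,i+1) maps to (S,i+1,i+2). The polar edges then lie in classes of size two. So one matching pairs opposite edges, and up to symmetry we have

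O₂: N12→N43, S23→S14, N23→S34, N41→S12.

This is good, with classes {N1,N4,S1,S2}, {N2,N3,S3,S4} and the equator.

**Case {S,2,4}.** The faces with a vertical apex corner are paired among themselves. Oriented coherently and written from the apex, they are 2N1, 1S2, 4N3 and 3S4. Each gluing map exchanges first edges, which are polar, with last edges, which are equatorial.

Hence one of 12 and 34 is identified with N2 and S1, and the other with N4 and S3. The same argument with 1 and 3 exchanged joins N2 to S3. This gives a class with more than four edges, a contradiction.

**Case ∅.** If there is more than one cusp, reverse the signs on one and use an earlier case. So assume there is one cusp. Its six squares are permuted simply transitively by an abelian group of order 6, generated by the two unit translations. All maps preserve shade, so the dark maps describe one translation and the light maps the other.

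We may assume N12 is paired with N34, and S23 with S41. A dark map fixing a pole would make the dark translation trivial, although that map moves equatorial vertices. So the first map identifies either 1–3 and 2–N–4, or 2–4 and 1–N–3. The second does the same with S in place of N.

The dark translation thus has exactly two orbits, so it has order 3. The same holds for the light translation. They cannot generate an abelian group of order 6, a contradiction.

**Distinctness.** The cusp {N,S} of O₂ is a 1×2 rectangular torus. A sublattice of ℤ[i] of this shape has a basis z, 2iz, and so has even index. The cusps of O₁ have one and five squares. Thus there are exactly two manifolds, and (a) is proved. ∎

## 7. The ideal dodecahedron

In the regular ideal dodecahedral tiling, use the horoballs from Lemma 1. Those at the ends of an edge are tangent. For distinct vertices x and y, put E(x,y) = e^d, where d is the signed distance between their horoballs. Horoball packings are a standard tool for commensurability questions [GHH]. Here their distances detect the edges arithmetically.

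**Lemma 2.** E(x,y)² is rational if and only if xy is an edge.

*Proof.* Edges have E = 1. For the converse, put φ = (1+√5)/2 and

R = ℕ + ℕφ + ℕ√3 + ℕφ√3, where ℕ = {0,1,2,…}.

This set is closed under sums and products. Its four generators are linearly independent over ℚ, so a sum of elements of R is rational only if every term is.

The symmetry group of the tiling is the Coxeter group with generators r₀,…,r₃ and linear diagram labelled 5, 3, 6. Let α₀,…,α₃ be its unit simple roots in Minkowski space, and let ℓ denote word length.

*If ℓ(ws) > ℓ(w) for a generator s, then the root wα_s has coefficients in R.* This follows from the standard induction for positivity of roots [H, §5.4]. For w ≠ 1, choose a generator t with ℓ(wt) < ℓ(w). Write w = w′u, with u ∈ ⟨s,t⟩ and w′ shortest in its coset. Then uα_s is a positive dihedral root, so its coefficients lie in {0,1,φ,√3,2}. Induction on length applies to w′α_s and w′α_t, proving the claim.

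The vertex fixed by W = ⟨r₁,r₂,r₃⟩ is represented by the null vector v with ⟨v,α₀⟩ = 1/2 and ⟨v,αᵢ⟩ = 0 for i > 0. Its neighbours form the W-orbit of r₀v = v−α₀. For horoballs represented by null vectors, e^d is proportional to their inner product. Normalising on an edge gives

E(v,wv) = −2⟨v,wv⟩ = the α₀-coefficient of v−wv.

For a reduced word w = s₁⋯sₙ, telescoping gives

v−wv = Σ s₁⋯sⱼ₋₁α₀, summed over those j with sⱼ = r₀.  (2)

Every term has coefficients in R.

Suppose wv is neither v nor a neighbour of v. We may take w shortest in WwW. Its reduced word then begins r₀ur₀, with u ∈ W. The first term of (2) contributes 1 to E, and the second is r₀uα₀. The reflection formulas give

uα₀ = α₀ + φ(kα₁ + k′α₂ + k″α₃), with k, k′, k″ ∈ ℤ[√3].

So the second term contributes −1+φ²k = (k−1)+kφ. This is nonnegative, so k ≠ 0, and the contribution is irrational.

Hence E = 1+z for an irrational z ∈ R. Therefore E² = 1+2z+z² is irrational. ∎

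**Proof of (b).** Suppose there are two decompositions, which tile cusp i by nᵢ and nᵢ′ triangles. All these triangles have the same area. Moving a horosphere through distance δ scales its area by e^(±2δ). So for ideal points x, y over cusps i, j,

E′(x,y)² = E(x,y)² · nᵢnⱼ/(nᵢ′nⱼ′).

The two lifted tilings have the same vertices, namely the parabolic fixed points. By Lemma 2 they have the same edges.

Put a vertex at ∞. Its neighbours form a triangular lattice. Each smallest triangle, together with ∞, consists of a vertex of a tile and its three neighbours in that tile. These four points determine the regular dodecahedron, so the tilings coincide. ∎

**Proof of (c).** Label the vertices so that the coherently oriented faces are as follows, with opposite faces in the same column.

```
abcde  afkgb  bglhc  chmid  dinje  ejofa
ptsrq  imrsn  jnsto  fotpk  gkpql  hlqrm
```

Below are Everitt's gluings M₁₈,…,M₂₇, rewritten as vertex maps. One misprinted edge label in each of M₂₁ and M₂₂ has been corrected. Under each gluing are its five edge cycles. All have length six, so the gluings are good.

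```
18 abcde→lgbch afkgb→dejni chmid→qlhmr ejofa→kglqp imrsn→tsnjo fotpk→pqrst
   (ab gl jo ns mr di)(bc bg in ot qr cd)(de ch lq fo pq af)
   (ae hl hm im st kp)(ej fk pt rs jn gk)
19 abcde→lgbch afkgb→lhmrq chmid→jeafo dinje→glqpk imrsn→fkpto jnsto→tpqrs
   (ab gl di fo in lq)(bc bg qr st jo cd)(de ch ej kp mr gk)
   (ae hl af im fk hm)(jn pq ns ot rs pt)
20 abcde→lgbch afkgb→eafoj chmid→qlhmr dinje→glqpk imrsn→fkpto jnsto→tpqrs
   (ab gl di mr kp ej)(bc bg jo st qr cd)(de ch lq in fo gk)
   (ae hl hm im fk af)(jn pq ns ot rs pt)
21 abcde→cdimh bglhc→ejnid ejofa→mrqlh afkgb→pqrst gkpql→insrm jnsto→ptofk
   (ab cd im gl jn pt)(bc di ch ae hm de)(bg ej mr lq fo st)
   (af pq rs gk in hl)(jo qr fk ot ns kp)
22 abcde→cdimh bglhc→ejnid ejofa→mrqlh afkgb→kptof gkpql→njots imrsn→rstpq
   (ab cd im rs pt fk)(bc di ch ae hm de)(bg ej mr st lq fo)
   (af kp jo qr in hl)(gk ot pq ns gl jn)
23 abcde→cdimh bglhc→ejnid ejofa→mrqlh afkgb→stpqr gkpql→njots imrsn→fkpto
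   (ab cd im fk pt rs)(bc di ch ae hm de)(bg ej mr kp jo qr)
   (af st lq fo in hl)(gk pq ot ns gl jn)
24 abcde→cdimh bglhc→ejnid ejofa→mrqlh afkgb→stpqr gkpql→srmin jnsto→ptofk
   (ab cd im pq gk rs)(bc di ch ae hm de)(bg ej mr kp jo qr)
   (af st fo lq in hl)(fk pt jn gl ns ot)
25 abcde→cdimh bglhc→nidej gkpql→tsnjo fotpk→tpqrs afkgb→ojeaf hlqrm→srmin
   (ab cd im qr pt fo)(bc di gl ot pq jn)(de hm ns kp rs hl)
   (ae ch ej fk st gk)(bg in mr lq jo af)
26 abcde→cdimh bglhc→nidej gkpql→tsnjo fotpk→tpqrs afkgb→qlhmr ejofa→srmin
   (ab cd im fo pt qr)(bc di gl ot pq jn)(de hm gk st fk hl)
   (ae ch ej rs kp ns)(bg in af lq jo mr)
27 abcde→tofkp afkgb→dimhc bglhc→rmins dinje→rqlhm ejofa→tpqrs gkpql→tsnjo
   (ab ot gl im fk cd)(bc fo qr di af rs)(de kp ns ch bg mr)
   (ae pt ej hm gk st)(hl in lq jo pq jn)
```

By (b), two gluings give isometric manifolds only if they differ by a symmetry of the dodecahedron. The following data are therefore isometry invariants.

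| Gluing | 18 | 19 | 20 | 21 | 22 | 23 | 24 | 25 | 26 | 27 |
|---|---|---|---|---|---|---|---|---|---|---|
| Size of smallest vertex class | 20 | 8 | 8 | 20 | 20 | 20 | 4 | 4 | 4 | 20 |
| Glued pairs of adjacent faces | 4 | 2 | 4 | 2 | 3 | 1 | 2 | 4 | 2 | 0 |
| Glued pairs of opposite faces | 0 | 1 | 1 | 1 | 1 | 1 | 1 | 0 | 0 | 0 |

The ten columns are distinct. ∎
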